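\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{pq*}{Prime Graph Question (PQ)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PGammaL}{\operatorname{P\Gamma L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}

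\title[Prime Graph Question for groups with socle $\PSL(2,q)$]{On the Prime Graph Question for Integral Group Rings\\ of groups with socle $\PSL(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\"achle and Margolis that the Prime Graph Question has a positive answer for almost simple groups with socle $\PSL(2,p)$ or $\PSL(2,p^2)$. One argument, based on a family of ordinary characters and the binomial series, covers all these groups and all pairs of primes, including the case of socle $A_6$. It applies without change to every almost simple group whose socle $\PSL(2,p^f)$ has index prime to $p$, with no bound on $f$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ write $\V(\ZZ G)$ for the group of normalized units of the integral group ring $\ZZ G$, i.e.\ the units whose coefficients add up to $1$. Zassenhaus conjectured that each torsion element of $\V(\ZZ G)$ is conjugate in $\QQ G$ to an element of $G$. This is false in general \cite{EM18}, but the following weaker problem of Kimmerle \cite{Kim} is unsolved.

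\begin{pq*}
Let $r$ and $s$ be distinct primes. Does the existence of an element of order $rs$ in $\V(\ZZ G)$ force the existence of one in $G$?
\end{pq*}

Recall that $G$ is \emph{almost simple} with \emph{socle} $S$ if $S\le G\le\Aut(S)$ and $S$ is non-abelian simple. These groups are the essential case by \cite[Theorem 2.1]{KK}.

\begin{theorem}[Kimmerle, Konovalov]\label{reduction}
A finite group satisfies (PQ) provided that each of its almost simple quotients does.
\end{theorem}

Hertweck settled (PQ) for $\PSL(2,p)$, $p$ a prime \cite{HerBrauer}. The purpose of this article is to give a simpler proof of the following extension \cite[Theorem A]{BM}.

\begin{maintheorem}[B\"achle, Margolis]\label{ThmA}
Let $p$ be a prime and $f\le 2$. Then (PQ) holds for every almost simple group with socle $\PSL(2,p^f)$.
\end{maintheorem}

The proof in \cite{BM} uses the HeLP method, which computes eigenvalue multiplicities from ordinary and Brauer characters. It treats $\PGL(2,p)$ first and then runs through the four proper overgroups of $\PSL(2,p^2)$, with a calculation for each type of critical order. The socles $A_5$ and $A_6$ are taken from earlier papers. For socle $A_6$ the HeLP method is not sufficient, and the lattice arguments of \cite{HerA6,BMLattice} are needed. (The second main result of \cite{BM}, a computer-aided table recording when the HeLP method succeeds, is not our subject.)

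Later work relies on the structure of blocks with small defect groups. Caicedo and Margolis answered the question for $rs$ whenever a Sylow $s$-subgroup has order $s$ \cite{CM}. Eisele and Margolis excluded units of order $2p$ for socle $\PSL(2,p^f)$ with $p^f\equiv\pm3 \bmod 8$ \cite{EM24}. These results do not give Theorem~\ref{ThmA}, since the relevant Sylow subgroups can be arbitrarily large.

Our proof needs no list of overgroups, no Brauer characters, no block theory and no earlier case of (PQ). The size of $f$ plays no role in it, so it yields more.

\begin{maintheorem}\label{ThmB}
Let $G$ be an almost simple group with socle $S=\PSL(2,p^f)$. If $p$ does not divide $[G:S]$, then (PQ) holds for $G$.
\end{maintheorem}

As far as we know, this was open for general $f$ even when $G=S$, cf.\ the introduction of \cite{EM24}. Theorem~\ref{reduction}, which is not used elsewhere, now gives:

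\begin{maincorollary}
(PQ) holds for every finite group whose non-abelian composition factors are all isomorphic to groups $\PSL(2,p^f)$ with $p\nmid f$.
\end{maincorollary}

The idea is as follows. Write a unit of order $rs$, where $s\neq p$, as the product of its $r$-part $v$ and its $s$-part $w$. The group $\PGL(2,p^f)$ has a family of characters $\chi_z$ indexed by roots of unity $z$. The actions of $w$ on a non-trivial eigenspace of $v$, for the various $z$, are described by a single matrix of polynomials in $z+z^{-1}$. An $s$-adic argument shows that the trace of this matrix is the same for all $z$ of $s$-power order. This gives one linear equation for the coefficients of $vw$, and that equation contradicts a standard congruence.

Two ingredients come from earlier work. Comparing the action of $w$ on an eigenspace of $v$ across different representations is the idea behind the lattice method \cite{HerA6,BMLattice}. The closest precedent is \cite{EM24}, where the same idempotent as below is used to remove the trivial module from a block with Klein four defect group or dihedral defect group of order $8$, and the remaining representations are compared modulo $4$. Lemma~\ref{rigid} takes over the role played there by Maranda's theorem. Secondly, Lemma~\ref{GG} consists of known properties of the Gelfand--Graev idempotent, and the polynomial dependence on $z+z^{-1}$ is the rank one case of the Curtis homomorphism \cite{Cur,BK}. We prove directly the little we need of this.

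\section{Deformation Method}\label{method}

For a subset $\Omega\subseteq G$ and an element $a=\sum_g a_gg$ of a group ring of $G$ put
\[ \varepsilon_\Omega(a)=\sum_{g\in\Omega}a_g. \]
When $\Omega$ is a conjugacy class this is a partial augmentation of $a$. We use two standard facts about a torsion unit $u\in\V(\ZZ G)$.
\begin{itemize}
\item[(T1)] If $u\ne1$, then the coefficient of $1$ in $u$ is $0$ (Berman--Higman, see \cite[Proposition 1.5.1]{JdR}). Applied to the units $ug^{-1}$, this shows that $u\in G$ if $G$ is abelian.
\item[(T2)] If $C$ is a conjugacy class with $\varepsilon_C(u)\neq0$, then the order of the elements of $C$ divides the order of $u$ \cite[Theorem 2.3]{HerBrauer}.
\end{itemize}

Let $G[s]$ be the set of elements of order $s$ in $G$. If $u$ has order $rs$ for distinct primes $r$ and $s$, we have the well-known congruence
\begin{equation}\label{congruence}
\varepsilon_{G[s]}(u)\equiv0 \pmod s.
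\end{equation}
Indeed, the coefficient of $1$ in $u^s$ is the sum of the products $u_{g_1}\cdots u_{g_s}$ over all tuples with $g_1\cdots g_s=1$. Under cyclic rotation the non-constant tuples fall into orbits of length $s$. So this coefficient is congruent to $u_1+\varepsilon_{G[s]}(u)$, and (T1) applies to both $u$ and $u^s$.

Our tool for comparing representations is the next lemma.

\begin{lemma}\label{rigid}
Let $s$ be a prime, $\OO$ the ring of integers of a finite extension of $\QQ_s$ and $\zeta\in\OO$ a root of unity whose order $n>1$ is a power of $s$. Let $A$ be a square matrix over $\OO[X]$ such that $A(z+z^{-1})^s=1$ for all $z\in\langle\zeta\rangle$. Then $\tr A(z+z^{-1})$ is the same for all $z\in\langle\zeta\rangle$.
\end{lemma}

\begin{proof}
Put $\lambda=(1-\zeta)^2$. Since $z+z^{-1}-2=z^{-1}(1-z)^2$ and $1-\zeta$ divides $1-z$, we can write $z+z^{-1}=2+\lambda y_z$ with $y_z\in\OO$. Let $c_1,\dots,c_m$ be the distinct numbers $z+z^{-1}$, and note that $2m>n$. Each entry of $A^s-1$ is divisible in $\OO[X]$ by $(X-c_1)\cdots(X-c_m)$, and the substitution $X=2+\lambda Y$ makes each of these factors divisible by $\lambda$. Hence $B=A(2+\lambda Y)$ satisfies
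\[ B^s=1+Z,\qquad\text{where $Z$ has entries in }\lambda^m\OO[Y]. \]
Let $\nu$ be the valuation with $\nu(s)=1$. Then
\[ \nu(\lambda^m)>n\,\nu(1-\zeta)=\frac{s}{s-1}
\qquad\text{and}\qquad
\nu\left(\binom{-1/s}{j}\right)=-j-\nu(j!)\ge-\frac{js}{s-1}. \]
So the terms of the binomial series
\[ C=\sum_{j\ge0}\binom{-1/s}{j}Z^j \]
are matrices over $\OO[Y]$ tending $s$-adically to $0$. The series therefore converges over the ring $\OO\langle Y\rangle\subseteq\OO[[Y]]$ of power series whose coefficients tend to $0$.

The matrix $C$ commutes with $B$ and satisfies $(1+Z)C^s=1$, so $(BC)^s=1$. As $\OO\langle Y\rangle$ is an integral domain, $\tr(BC)$ is a sum of $s$-th roots of unity, and hence a constant. Elements of $\OO\langle Y\rangle$ can be evaluated at any point of $\OO$. At $y_z$ we have $Z(y_z)=0$ and so $C(y_z)=1$. Thus the constant equals $\tr B(y_z)=\tr A(z+z^{-1})$.
\end{proof}

\section{General Results}\label{general}

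Let $q=p^f\ge4$ and set
\[ S=\PSL(2,q),\qquad H=\PGL(2,q),\qquad \Gamma=\PGammaL(2,q)=\Aut(S). \]
In this section $r$ and $s$ are distinct primes such that $s\ne p$ and $s$ divides $|S|$. We begin with the textbook facts on these groups that will be used.

\begin{remark}\label{groups}
Let $d=\gcd(2,q-1)$ and choose $\delta\in\{\pm1\}$ such that $s$ divides $(q-\delta)/d$.
\begin{enumerate}
\item The group $\Gamma/S\simeq C_d\times C_f$ is abelian, and $H$ is normal of index $f$ in $\Gamma$ \cite[3.3.4]{Wil}.

\item The group $H$ has a cyclic subgroup $T=\langle t\rangle$ of order $q-\delta$ such that a non-trivial element of $H$ is conjugate into $T$ precisely when it fixes exactly $1+\delta$ points of the projective line. An element of order $s$ in $H$ is conjugate into $T$ precisely when it lies in $S$. See \cite[II, \S8]{Hup}. Hence
\[ \Sigma=\{g\in H \mid g \text{ is conjugate into $T$ and has order divisible by } s\} \]
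is invariant under conjugation by $\Gamma$, and its elements of order $s$ are exactly those of $S$.

\item For each $z$ with $z^{q-\delta}=1$ there is a class function $\chi_z$ of $H$ with the following values.
\begin{center}
\medskip
\begin{tabular}{lcccc}\toprule
 & $1$ & order $p$ & $t^j\neq1$ & other classes\\ \midrule
$\chi_z$ & $q+\delta$ & $\delta$ & $\delta(z^j+z^{-j})$ & $0$\\ \bottomrule
\end{tabular}
\medskip
\end{center}
If $z\ne\pm1$, it is an irreducible character. If $z=\pm1$, it equals $\mu\,\St+\delta\mu$, where $\St$ is the Steinberg character and $\mu$ is the linear character with $\mu(t)=z$. This is read off the character table of $\operatorname{GL}(2,q)$ \cite[Chapter 28]{JL}.
\end{enumerate}
\end{remark}

Let $\OO$ be the ring of integers of the field obtained from $\QQ_s$ by adjoining the $r|H|$-th roots of unity. Both $q$ and $r$ are invertible in $\OO$. We regard the $\chi_z$ as $\OO$-valued and extend them linearly to $\OO H$.

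The table has two immediate consequences. First, $z^j+z^{-j}$ is an integer polynomial in $z+z^{-1}$. So for each $a\in\OO H$ there is an $F_a\in\OO[X]$ such that
\begin{equation}\label{polynomial}
\chi_z(a)=F_a(z+z^{-1})\qquad\text{for all } z.
\end{equation}
Second, let $n$ be the largest power of $s$ dividing $q-\delta$. Then $t^j\in\Sigma$ if and only if $n\nmid j$, and so
\begin{equation}\label{indicator}
\frac{\delta}{2n}\sum_{z^n=1}(\chi_1-\chi_z)\quad\text{is the characteristic function of }\Sigma.
\end{equation}

Let $U\simeq(\FF_q,+)$ be the subgroup of upper unitriangular matrices in $S$. Fix a non-trivial linear character $\psi$ of $U$ and consider the idempotent
\[ e=\frac1q\sum_{x\in U}\psi(x)^{-1}x\in\OO H. \]

\begin{lemma}\label{GG}
The following statements hold.
\begin{enumerate}
\item Each $\chi_z$ restricts to a ring homomorphism $e\OO He\to\OO$ with $\chi_z(e)=1$.
\item The two-sided ideal $I$ of $\OO H$ generated by $e$ contains $g-1$ for all $g\in S$.
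\end{enumerate}
\end{lemma}

\begin{proof}
(1) Linear characters of $H$ are trivial on $U$, so they vanish on $e\OO He$. Hence on this ring $\chi_z$ agrees with the trace of a representation $\rho$ of $H$, also when $z=\pm1$. The table gives $\chi_z(e)=\frac1q(q+\delta-\delta)=1$, so the idempotent $\rho(e)$ has rank one. Therefore $\rho(a)=\chi_z(a)\rho(e)$ for all $a\in e\OO He$, and $\chi_z$ is multiplicative there.

(2) The diagonal matrices permute the non-trivial linear characters of $U$ transitively. So $I$ contains the idempotents of all these characters, and with them their sum $1-\frac1q\sum_{x\in U}x$. Multiplying by $g-1$ shows that $g-1\in I$ for $g\in U$. Thus $\{g\in H\mid g-1\in I\}$ is a normal subgroup of $H$ containing $U$, and it contains $S$ because $S$ is simple.
\end{proof}

We can now derive the linear equation announced in the introduction.

\begin{proposition}\label{key}
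Let $v,w\in\V(\ZZ\Gamma)$ be commuting units of orders $r$ and $s$ respectively, and assume that $v$ maps to $1$ in $\ZZ[\Gamma/S]$. Then $\varepsilon_\Sigma(vw)=\varepsilon_\Sigma(w)$.
\end{proposition}

\begin{proof}
Let $\xi\in\OO$ be a primitive $r$-th root of unity. The idempotent
\[ \eta=\frac1r\sum_{i=0}^{r-1}\xi^{i}v^i\in\OO\Gamma \]
commutes with $w$. It maps to $0$ in $\OO[\Gamma/S]$, so it lies in the ideal generated by the $g-1$ with $g\in S$.

Coset representatives $x_1,\dots,x_f$ of $H$ in $\Gamma$ form a basis of $\OO\Gamma$ as a right $\OO H$-module, and left multiplication gives a ring homomorphism $D\colon\OO\Gamma\to M_f(\OO H)$. For $g\in H$ the matrix $D(g)$ is diagonal with entries $x_i^{-1}gx_i$, and for $g\in\Gamma\setminus H$ its diagonal is zero. So $\chi_z\circ\tr\circ D$ is the induced class function $\chi_z^\Gamma$. Put $W=D(w)$ and $E=D(\eta)$.

By Lemma~\ref{GG}(2) the entries of $E$ lie in $I$, so they are sums of terms $aeb$ with $a,b\in\OO H$. Hence
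\[ E=PQ \]
for an $f\times N$ matrix $P$ with entries in $\OO He$ and an $N\times f$ matrix $Q$ with entries in $e\OO H$. (For each term $aeb$ in position $(i,j)$, give $P$ a column with the single entry $ae$ in place $i$, and give $Q$ a row with the single entry $eb$ in place $j$.) Define
\[ M=e1_N+Q(W-1)EP\in M_N(e\OO He). \]
Since $PQ=E$ is an idempotent commuting with $W$, induction gives $M^k=e1_N+Q(W^k-1)EP$. In particular $M^s=e1_N$.

By \eqref{polynomial} there is a matrix $A$ over $\OO[X]$ such that, for every $z$, applying $\chi_z$ to the entries of $M$ gives $A(z+z^{-1})$. By Lemma~\ref{GG}(1) we have $A(z+z^{-1})^s=1$. Using $\chi_z(ab)=\chi_z(ba)$ we find
\[ \tr A(z+z^{-1})=\chi_z(\tr M)=N+\chi_z\big(\tr((W-1)EPQ)\big)=N+\chi_z^\Gamma\big((w-1)\eta\big). \]
Lemma~\ref{rigid} shows that this number is the same for all $z$ with $z^n=1$.

As $\Sigma$ is $\Gamma$-invariant, inducing the function in \eqref{indicator} to $\Gamma$ gives $f$ times the characteristic function of $\Sigma$. We conclude that $\varepsilon_\Sigma((w-1)\eta)=0$. Moreover $\varepsilon_\Sigma(v^i)=0$ for all $i$ by (T2), so
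\[ \sum_{i=0}^{r-1}\xi^{i}\,\varepsilon_\Sigma(v^iw)=0. \]
The numbers $\varepsilon_\Sigma(v^iw)$ are rational integers, and the minimal polynomial of $\xi$ over $\QQ$ is $1+X+\dots+X^{r-1}$. Hence they are all equal.
\end{proof}

\section{Proof of Theorems \ref{ThmA} and \ref{ThmB}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
We have $S\le G\le\Gamma$. Suppose that $u\in\V(\ZZ G)$ has order $rs$ for distinct primes $r$ and $s$, while $G$ has no element of this order. Then $G/S$ has none either. Denote images in $\ZZ[G/S]$ by a bar. Since $G/S$ is abelian, $\bar u\in G/S$ by (T1). Its order is $1$ or a prime, and is not $p$ by hypothesis. So we can name the two primes in such a way that
\[ s\neq p\qquad\text{and}\qquad \bar u^s=1. \]
Write $u=vw$, where $v$ and $w$ are powers of $u$ of orders $r$ and $s$. Then $\bar v=1$ and $\bar u=\bar w$.

Take $\Sigma$ as in Remark~\ref{groups} if $s$ divides $|S|$, and $\Sigma=\emptyset$ otherwise. Let $\Omega$ be the set of $g\in G$ for which $\bar g$ has order $s$. Proposition~\ref{key} and the equality $\bar u=\bar w$ give, respectively,
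\[ \varepsilon_\Sigma(u)=\varepsilon_\Sigma(w)\qquad\text{and}\qquad\varepsilon_\Omega(u)=\varepsilon_\Omega(w). \]
By (T1) and (T2) the partial augmentations of $u$ and $w$ vanish outside the classes of $G$ consisting of elements of order $r$ or $s$. An element of order $r$ lies in neither $\Sigma$ nor $\Omega$. An element of order $s$ lies in exactly one of them: in $\Sigma$ if it belongs to $S$, and in $\Omega$ if not. Therefore
\[ \varepsilon_{G[s]}(u)=\varepsilon_\Sigma(u)+\varepsilon_\Omega(u)=\varepsilon_\Sigma(w)+\varepsilon_\Omega(w)=\varepsilon_{G[s]}(w)=1, \]
where the last equality holds by (T1) and (T2), since $w$ is normalized of order $s$. This contradicts \eqref{congruence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
If $p=2$, the socle is $\PSL(2,4)\simeq\PSL(2,5)$, so we may assume that $p$ is odd. The index of the socle divides $4$ by Remark~\ref{groups}(1), and Theorem~\ref{ThmB} applies.
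\end{proof}

\begin{remark}
For odd $p$, Theorem~\ref{ThmB} excludes units of order $2p$ in $\V(\ZZ\PSL(2,p^3))$, a case singled out as unknown in \cite[Section 3]{BM}. The hypothesis on $[G:S]$ served only to arrange $s\ne p$. So for an arbitrary almost simple group with socle $\PSL(2,p^f)$, the only units not covered are those of order $pr$ whose image in $G/S$ has order $p$. We make no claim about these.
\end{remark}

\begin{thebibliography}{BM17b}

\bibitem[BM17a]{BM} A.~B\"achle and L.~Margolis, \emph{On the Prime Graph Question for integral group rings of 4-primary groups I}, Internat. J. Algebra Comput. \textbf{27} (2017), arXiv:1601.05689.

\bibitem[BM17b]{BMLattice} A.~B\"achle and L.~Margolis, \emph{Rational conjugacy of torsion units in integral group rings of non-solvable groups}, Proc. Edinb. Math. Soc. (2) \textbf{60} (2017), 813--830.

\bibitem[BK08]{BK} C.~Bonnaf\'e and R.~Kessar, \emph{On the endomorphism algebras of modular Gelfand--Graev representations}, J. Algebra \textbf{320} (2008), arXiv:0708.3540.

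\bibitem[CM21]{CM} M.~Caicedo and L.~Margolis, \emph{Orders of units in integral group rings and blocks of defect $1$}, J. Lond. Math. Soc. (2) \textbf{103} (2021), arXiv:1906.03570.

\bibitem[Cur93]{Cur} C.~W. Curtis, \emph{On the Gelfand--Graev representations of a reductive group over a finite field}, J. Algebra \textbf{157} (1993), 517--533.

\bibitem[EM18]{EM18} F.~Eisele and L.~Margolis, \emph{A counterexample to the first Zassenhaus conjecture}, Adv. Math. \textbf{339} (2018), 599--641.

\bibitem[EM24]{EM24} F.~Eisele and L.~Margolis, \emph{Units in group rings and blocks of Klein four or dihedral defect}, arXiv:2412.09525 (2024).

\bibitem[Her07]{HerBrauer} M.~Hertweck, \emph{Partial augmentations and Brauer character values of torsion units in group rings}, arXiv:math/0612429v2 (2007).

\bibitem[Her08]{HerA6} M.~Hertweck, \emph{Zassenhaus conjecture for $A_6$}, Proc. Indian Acad. Sci. Math. Sci. \textbf{118} (2008), 189--195.

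\bibitem[Hup67]{Hup} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[JL01]{JL} G.~James and M.~Liebeck, \emph{Representations and Characters of Groups}, 2nd ed., Cambridge University Press, 2001.

\bibitem[JdR16]{JdR} E.~Jespers and \'A.~del R\'io, \emph{Group Ring Groups, Vol.~1}, De Gruyter, 2016.

\bibitem[Kim06]{Kim} W.~Kimmerle, \emph{On the prime graph of the unit group of integral group rings of finite groups}, Groups, Rings and Algebras, Contemp. Math. 420, Amer. Math. Soc., 2006, 215--228.

\bibitem[KK17]{KK} W.~Kimmerle and A.~Konovalov, \emph{On the Gruenberg--Kegel graph of integral group rings of finite groups}, Internat. J. Algebra Comput. \textbf{27} (2017), 619--631.

\bibitem[Wil09]{Wil} R.~A. Wilson, \emph{The Finite Simple Groups}, Springer, 2009.

\end{thebibliography}

\end{document}
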